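\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{remark}{\par\vspace{4pt}\noindent\textbf{Remark.}}{\qed\par\vspace{4pt}}

\newcommand{\LL}{\ensuremath{\mathbb{L}}}
\newcommand{\N}{\ensuremath{\mathbb{N}}}
\newcommand{\Z}{\ensuremath{\mathbb{Z}}}
\newcommand{\Q}{\ensuremath{\mathbb{Q}}}
\newcommand{\R}{\ensuremath{\mathbb{R}}}
\newcommand{\C}{\ensuremath{\mathbb{C}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Mk}{\mathcal{M}_k}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\tpot}{t_{\mathrm{pot}}(A)}

\numberwithin{equation}{section}
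\begin{document}
\title[The monodromy conjecture for abelian varieties]{Fixed points on N\'eron models, and the monodromy conjecture for abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Halle and Nicaise on the
motivic zeta function of a tamely ramified abelian variety $A$, in
all characteristics. The zeta function is rational, its only pole is
the base change conductor $c(A)$, the order of the pole exceeds the
potential toric rank by one, and $\exp(2\pi i c(A))$ is a monodromy
eigenvalue. We express every coefficient of the zeta function through
the fixed points of monodromy on a single semi-abelian N\'eron model.
The growth of the component groups, which was the hardest step,
reduces to the vanishing of a map between two groups killed by
coprime integers.
\end{abstract}

\maketitle

\section{Introduction}
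We work over a field $K$ that is complete for a discrete valuation,
and whose residue field $k$ is algebraically closed, of characteristic
exponent $p$. Write $\N'$ for the set of positive integers prime to
$p$, and $K(d)$ for the extension of $K$ of degree $d\in\N'$. Let $A$
be an abelian $K$-variety of dimension $g$, and let $\cA(d)$ be the
N\'eron model of $A\times_K K(d)$. We suppose that $A$ is tamely
ramified, so that it has semi-abelian reduction over $K(e)$ for some
$e\in\N'$.

In \cite{HN}, Halle and Nicaise introduced the \textit{motivic zeta
function}
$$Z_A(T)=\sum_{d\in\N'}[\cA(d)_s]\,\LL^{\ord_A(d)}T^d\quad\in\Mk[[T]]$$
(see Section \ref{sec-prelim} for the notation). They showed that it
is rational, that $Z_A(\LL^{-s})$ has no pole other than Chai's base
change conductor $s=c(A)$, and that this pole has order $\tpot+1$,
where $\tpot$ is the potential toric rank. They also showed that
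$\exp(2\pi i c(A))$ is an eigenvalue of the tame monodromy operator
$\sigma$ on the cohomology of $A$ in degree $g$. This is a global
analog of the monodromy conjecture of Denef and Loeser. Our purpose is
to give a simpler proof of their result, which is stated in full as
Theorem \ref{thm-main}.

The proof rests on one formula. Let $H$ be the special fiber of
$\cA(e)$, with all its components, and let $Y$ be the cocharacter
lattice of its maximal torus. The operator $\sigma$ acts on both, with
order dividing $e$, and its eigenvalues on $\Lie(H)$ define rational
numbers $j_1,\ldots,j_g\in[0,1[$ with sum $c(A)$. We prove that
\begin{equation}\label{eq-intro}
Z_A(T)=\sum_{d\in\N'}
\left(\frac{d}{\gcd(d,e)}\right)^{\mathrm{rank}\,Y^{\sigma^d}}
[H^{\sigma^d}]\;\LL^{\lceil dj_1\rceil+\cdots+\lceil dj_g\rceil}\,T^d.
\end{equation}
On each residue class modulo $e$, the coefficients are a polynomial in
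$d$ times a geometric progression. Rationality, the pole, its order
and the degree of $Z_A(T)$ can then be read off.

Let us compare this with earlier work. In \cite{HN}, the class
$[\cA(d)_s]$ is split into the class of the identity component and the
number of components. The first factor and the function $\ord_A$ are
studied through Edixhoven's filtration \cite{edix} and the Chevalley
decomposition. The second factor is the subject of a separate paper
\cite{HN-comp}. Its key result \cite[5.7]{HN-comp} is proven by
uniformizing $A$ over fields where it need not have semi-abelian
reduction. This calls for the sheaf-theoretic N\'eron models of Bosch
and Xarles \cite{BX}, trace maps on the smooth rigid site, and a study
of N\'eron $lft$-models of semi-abelian varieties. The monograph
\cite{HN-book} develops the same method further in order to treat
semi-abelian varieties. Over $\C((t))$, the paper \cite{HN-CY} proves
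an equivariant refinement that again builds on \cite{HN-comp}, and
offers another route through equivariant Kulikov models, logarithmic
geometry and Hodge theory. Recently, Overkamp and Vanni \cite{OV}
proved rationality without any tameness condition, for unirational
groups and for abelian varieties with potentially totally
multiplicative reduction.

Our observation is that $[\cA(d)_s]$ should not be split. Put
$m=\mathrm{lcm}(d,e)$ and $n=m/e$. By a theorem of Edixhoven,
$\cA(d)_s$ is an iterated affine bundle over the fixed locus of
$\mu=G(K(m)/K(d))$ on $\cA(m)_s$. The group $\cA(m)_s$ is an extension
of $Y/nY$ by $H$. Since $n$ is prime to the order of $\mu$, this
extension stays exact when we take fixed points, and
\eqref{eq-intro} follows. This argument, Proposition \ref{prop-key}
below, replaces all that \cite{HN} takes from \cite{HN-comp} about
component groups, as well as the analysis of identity components. We
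never need to know the unipotent, toric or abelian part of
$\cA(d)_s^o$ for general $d$, nor Edixhoven's filtration by rational
indices.

Several ingredients are due to others. Proposition \ref{prop-edix} is
Edixhoven's, and Lemma \ref{lemma-quot} is a form of Grothendieck's
description of the component group in the semi-abelian case
\cite[IX.11.5]{sga7}. The principle that N\'eron models change little
in extensions of degree prime to $e$ belongs to Halle and Nicaise
\cite{HN-comp,HN-book}. So do the formula for $\ord_A$, the use of the
Poincar\'e polynomial to exclude cancellation of poles, and the idea
of finding the eigenvalue by comparing the Lie algebra and the Tate
module of $H^o$ \cite{HN}. For these steps we only shorten the proofs.
Apart from general facts on N\'eron models and abelian varieties, the
results we use without proof are stated in Section \ref{sec-prelim}.
None of them concerns base change of N\'eron models without
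semi-abelian reduction, and no result of \cite{HN} or \cite{HN-comp}
is assumed.

\bigskip
The paper is arranged as follows. Section \ref{sec-prelim} contains
the definitions and the classical input. Section \ref{sec-edix}
recovers $\cA(d)$ from $\cA(m)$ and computes the order function.
Section \ref{sec-fixed} compares the fixed loci on $\cA(m)_s$ and on
$H$. Section \ref{sec-mono} produces the monodromy eigenvalue. In
Section \ref{sec-zeta} we obtain \eqref{eq-intro} and deduce the main
theorem.

\section{Preliminaries}\label{sec-prelim}
\subsection{Notation}
We keep $K$, $k$, $p$, $\N'$, $A$, $g$ and $e$ as in the introduction.
The integer $e$ need not be minimal. Let $\ell\neq p$ be a prime, let
$K^t\subset K^s$ be a tame and a separable closure of $K$, and let
$\sigma$ be a topological generator of $G(K^t/K)$. The valuation rings
of $K$ and $K(d)\subset K^t$ are $R$ and $R(d)$. We choose
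uniformizers $\pi_d\in R(d)$ with $\pi_{dn}^n=\pi_d$ for all
$d,n\in\N'$, and we normalize the valuation $v$ on $K^t$ by
$v(\pi_d)=1/d$. Then $\zeta=\sigma(\pi_e)/\pi_e$ is a primitive $e$-th
root of unity in $R$, and we use the same letter for its image in $k$.

A subscript $s$ indicates a special fiber, a superscript $o$ an
identity component, and $V_\ell$ a rational Tate module. The ring
$\Mk$ is obtained from the Grothendieck ring of $k$-varieties by
inverting the class $\LL$ of the affine line. We write $\Phi_n(t)$ for
the $n$-th cyclotomic polynomial, and $\tau(a)$ for the order of
$a\in\Q$ in $\Q/\Z$.

For $d\in\N'$ we put $A(d)=A\times_K K(d)$, and we view
$$\Lambda(d)=\Lie(\cA(d))\subset\Lie(A)\otimes_K K(d)$$
as an $R(d)$-lattice. By the N\'eron mapping property, the semilinear
action of $G(K(d)/K)$ on $A(d)$ extends to $\cA(d)$. We normalize it
so that it gives the usual left action on $\cA(d)(R(d))=A(K(d))$. The
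induced action on $\cA(d)_s$ is by automorphisms of algebraic
$k$-groups, and the action on $\Lambda(d)$ comes from the action on
the factor $K(d)$.

Finally, we put
$$H=\cA(e)_s,\qquad G=H^o.$$
The group $G$ is an extension of an abelian variety $G_{\mathrm{ab}}$
by a torus $G_{\mathrm{tor}}$, and $\sigma$ acts on this extension. Let
$Y$ be the cocharacter lattice of $G_{\mathrm{tor}}$. Its rank is the
\textit{potential toric rank} $\tpot$, which is zero iff $A$ has
potential good reduction.

\subsection{The zeta function and its poles}\label{subsec-poles}
\begin{definition}
The order function, the base change conductor and the motivic zeta
function of $A$ are given by
\begin{eqnarray*}
\ord_A(d)&=&\mathrm{length}_{R(d)}\bigl(\Lambda(d)/(\Lambda(1)\otimes_R R(d))\bigr),\\
c(A)&=&\ord_A(e)/e,\\
Z_A(T)&=&\sum_{d\in\N'}[\cA(d)_s]\,\LL^{\ord_A(d)}T^d\quad\in\Mk[[T]].
\end{eqnarray*}
\end{definition}
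The definition of $c(A)$ is that of \cite[2.4]{chai}. If $\omega$ is
an invariant $g$-form generating $\Omega^g_{\cA(1)/R}$, then, taking
determinants, we see that $\pi_d^{\ord_A(d)}\omega$ generates
$\Omega^g_{\cA(d)/R(d)}$. Thus $Z_A(T)$ is the series
\cite[(1.1)]{HN}, whose coefficients are $\LL^g$ times the motivic
integrals of $\omega$ on the varieties $A(d)$.

Let $S(T)$ belong to the subring of $\Mk[[T]]$ generated over $\Mk[T]$
by the fractions $1/(1-\LL^aT^b)$ with $(a,b)\in\Z\times\Z_{>0}$.
Following \cite[\S3.2]{HN-CY}, the \textit{order of the pole} of
$S(\LL^{-s})$ at $q\in\Q$ is the least $\nu\geq 0$ such that $S(T)$ is
an $\Mk[T]$-linear combination of products of these fractions, each
product having at most $\nu$ factors with $a/b=q$. (For the convention
of \cite{RV}, see the remark after Theorem \ref{thm-main}.) If
$S=P/Q$, with $P\in\Mk[T]$ and $Q$ a product of polynomials
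$1-\LL^aT^b$, then the \textit{degree} of $S$ is $\deg P-\deg Q$. It is
well defined because the leading coefficient of $Q$ is a unit.

The \textit{Poincar\'e polynomial} is a ring morphism
$\Mk\to\Z[u,u^{-1}]$ that sends $\LL$ to $u^2$, and the class of every
non-empty variety to a polynomial with positive leading coefficient
\cite[\S8]{Ni}.

\subsection{Classical results}
The first result is proven in \cite[3.1, 3.2, 3.4]{edix}.

\begin{prop}\label{prop-smooth}
Let $X\to S$ be a smooth separated morphism of schemes, and let $\mu$
be a finite group of $S$-automorphisms of $X$ whose order is
invertible on $S$. The functor of fixed points is represented by a
closed subscheme $X^\mu$ that is smooth over $S$. Its relative tangent
spaces are the $\mu$-invariants in those of $X$.
\end{prop}

The next theorem only concerns the semi-abelian reduction of $A(e)$.
For (1), see \cite[IX.3.1(e)]{sga7} or \cite[7.4.3]{BLR}. For (2), see
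\cite{Ray} and \cite[\S1]{BL}, or the summary in
\cite[4.1 and its proof]{BLiu}.

\begin{theorem}[Grothendieck, Raynaud]\label{thm-semiab}
\mbox{}
\begin{enumerate}
\item If $m\in\N'$ is a multiple of $e$, then the canonical morphism
$\cA(e)\times_{R(e)}R(m)\to\cA(m)$ is an open immersion, and an
isomorphism on identity components.
\item There is an extension $\cE$ of an abelian $R(e)$-scheme $\cB$ by
a split $R(e)$-torus $\cT$ such that $\cE$ and $\cA(e)^o$ have the same
formal completion. This identification extends uniquely to a morphism
of rigid groups $\cE_{K(e)}^{an}\to A(e)^{an}$, which is the quotient
by a constant lattice $M\subset\cE(K(e))$. These data are functorial,
and hence compatible with the semilinear action of $G(K(e)/K)$.
\end{enumerate}
\end{theorem}

We will use (2) only on points. Since $M$ is constant and
torsion-free, we have $H^1(K(m),M)=0$. So for $m$ as in (1) we obtain
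compatible $\sigma$-equivariant isomorphisms
\begin{equation}\label{eq-unif}
\cE(K(m))/M\cong A(K(m)),\qquad \cE(R(m))\cong\cA(m)^o(R(m)).
\end{equation}
The special fiber of $\cT$ is $G_{\mathrm{tor}}$, so that $Y$ is also
the cocharacter lattice of $\cT$.

The last result combines \cite[\S19, Thm.~4]{Mum}, \cite[V.2]{Dem} and
\cite[III.4.3]{Fon}.

\begin{theorem}\label{thm-charpol}
Let $f$ be an endomorphism of an abelian $k$-variety $B$. Its
characteristic polynomial on $V_\ell B$ lies in $\Z[t]$. If $p>1$, it is
also the characteristic polynomial of $f$ on the contravariant
Dieudonn\'e module $D$ of $B$. The module $D$ is free over the Witt
vectors of $k$, and $\Lie(B)^\vee$ is functorially a quotient of $D/pD$.
\end{theorem}

\section{Edixhoven's theorem and the order function}\label{sec-edix}
\subsection{Edixhoven's theorem}
The following proposition comes from \cite[4.2 and \S5]{edix}; see also
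\cite[\S3.1]{HN-jumps}. We include a proof.

\begin{prop}\label{prop-edix}
Let $d$ divide $m\in\N'$, and put $\mu=G(K(m)/K(d))$ and
$F=(\cA(m)_s)^\mu$. Then
$$\Lambda(d)=\Lambda(m)^\mu\qquad\mbox{and}\qquad
[\cA(d)_s]=\LL^{g-\dim F}\,[F].$$
\end{prop}
\begin{proof}
The Weil restriction $W$ of $\cA(m)$ to $R(d)$ is a smooth separated
group scheme of finite type \cite[6.4.1, 7.6.4, 7.6.5]{BLR}. So is
$W^\mu$, by Proposition \ref{prop-smooth}, and its generic fiber is
$A(d)$ by Galois descent. If $X$ is smooth over $R(d)$, then a morphism
$X_{K(d)}\to A(d)$ extends uniquely to $X_{R(m)}\to\cA(m)$. The
extension is $\mu$-equivariant by uniqueness, so it is a morphism
$X\to W^\mu$. Therefore $W^\mu=\cA(d)$, that is,
\begin{equation}\label{eq-points}
\cA(d)(S)=\cA(m)(S\otimes_{R(d)}R(m))^\mu
\end{equation}
for every $R(d)$-algebra $S$. Taking for $S$ the dual numbers gives
$\Lambda(d)=\Lambda(m)^\mu$.

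Put $\nu=m/d$, so that $R(m)/(\pi_d)=k[\pi_m]/(\pi_m^\nu)$. For
$1\leq i\leq\nu$, let $W_i$ be the Weil restriction to $k$ of the
reduction of $\cA(m)$ modulo $\pi_m^i$. Then $W_1^\mu=F$, and
$W_\nu^\mu=\cA(d)_s$ by \eqref{eq-points}. For $i<\nu$ and every
$k$-algebra $S$, smoothness of $\cA(m)$ gives an exact sequence of
$\mu$-modules
$$0\to N_i\otimes_k S\to W_{i+1}(S)\to W_i(S)\to 0,\qquad
N_i=\pi_m^i\Lambda(m)/\pi_m^{i+1}\Lambda(m).$$
As $\nu$ is invertible in $k$, we have $H^1(\mu,N_i\otimes_k S)=0$, and
the sequence of invariants is exact. Thus $W_{i+1}^\mu\to W_i^\mu$ has
a section over every affine open subscheme, and its kernel is the
vector group $N_i^\mu$. It is therefore Zariski-locally a product with
an affine space. It follows that $[\cA(d)_s]=\LL^h[F]$ with
$h=\sum_i\dim N_i^\mu=g-\dim F$.
\end{proof}

\subsection{The order function}
All the lattices $\Lambda(d)$ are diagonal in one basis.

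\begin{prop}\label{prop-lattice}
There exist a $K$-basis $b_1,\ldots,b_g$ of $\Lie(A)$ and numbers
$j_1,\ldots,j_g$ in $(1/e)\Z\cap[0,1[$ such that, for all $d\in\N'$,
$$\Lambda(d)=\bigoplus_{i=1}^g R(d)\,\pi_d^{-\lfloor dj_i\rfloor}\,b_i.$$
\end{prop}
\begin{proof}
Since $R$ contains $1/e$ and $\zeta$, the $R$-module $\Lambda(e)$ is the
sum of the eigenspaces of $\sigma$. By Nakayama's lemma, it has an
$R(e)$-basis $w_1,\ldots,w_g$ consisting of eigenvectors. Write
$\sigma(w_i)=\zeta^{-ej_i}w_i$ with $j_i\in(1/e)\Z\cap[0,1[$. The
vectors $b_i=\pi_e^{ej_i}w_i$ are invariant, so they form a basis of
$\Lie(A)$.

Put $m=de$. By Theorem \ref{thm-semiab}(1),
$$\Lambda(m)=\Lambda(e)\otimes_{R(e)}R(m)
=\Bigl\{\sum x_ib_i\ \Big|\ x_i\in K(m),\ v(x_i)\geq-j_i\Bigr\}.$$
By Proposition \ref{prop-edix}, $\Lambda(d)$ consists of those elements
whose coordinates $x_i$ lie in $K(d)$. For such $x_i$, the inequality
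means that $v(x_i)\geq-\lfloor dj_i\rfloor/d$.
\end{proof}

We fix these numbers $j_i$ from now on. They are Edixhoven's
\textit{jumps} of $A$, but we will not need that fact.

\begin{cor}\label{cor-ord}
We have
$$\ord_A(d)=\sum_{i=1}^g\lfloor dj_i\rfloor\qquad\mbox{and}\qquad
c(A)=\sum_{i=1}^g j_i.$$
The action of $\sigma$ on $\Lie(G)$ is diagonalizable, with eigenvalues
$\zeta^{-ej_1},\ldots,\zeta^{-ej_g}$.
\end{cor}
\begin{proof}
The case $d=1$ of Proposition \ref{prop-lattice} shows that the $b_i$
form a basis of $\Lambda(1)$, which gives both formulas. For the last
assertion, note that $\Lie(G)=\Lambda(e)/\pi_e\Lambda(e)$.
\end{proof}

\section{Fixed points and tame base change}\label{sec-fixed}
For $d\in\N'$ we put
$$H_d=H^{\sigma^d},\qquad t_d=\mathrm{rank}\,Y^{\sigma^d}.$$
Both depend only on $\gcd(d,e)$, and $t_d\leq t_e=\tpot$. By
Proposition \ref{prop-smooth} and Corollary \ref{cor-ord}, $H_d$ is a
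smooth algebraic group with
\begin{equation}\label{eq-dim}
\dim H_d=\#\{i\mid dj_i\in\Z\}.
\end{equation}

\begin{lemma}\label{lemma-quot}
Let $n\in\N'$ and $m=ne$. Then $H$ is an open subgroup of $\cA(m)_s$,
and there is a $\sigma$-equivariant exact sequence
$$0\to H(k)\to\cA(m)_s(k)\to Y/nY\to 0.$$
\end{lemma}
\begin{proof}
The first assertion follows from Theorem \ref{thm-semiab}(1). The
inclusion is equivariant because it is canonical. By Hensel's lemma,
the reduction maps $A(K(m))\to\cA(m)_s(k)$ and $A(K(e))\to H(k)$ are
surjective. Hence
$$\frac{\cA(m)_s(k)}{H(k)}\cong\frac{A(K(m))}{A(K(e))+\cA(m)^o(R(m))}
\cong\frac{\cE(K(m))}{\cE(K(e))+\cE(R(m))},$$
where we used \eqref{eq-unif} and the inclusion $M\subset\cE(K(e))$.

As $\cT$ is split, the sequence $0\to\cT\to\cE\to\cB\to0$ is exact on
points with values in a local ring. As $\cB$ is proper,
$\cB(R(m))=\cB(K(m))$. Therefore
$$\cE(K(m))/\cE(R(m))\cong\cT(K(m))/\cT(R(m))\cong Y\otimes\tfrac1m\Z,$$
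the last map being induced by $v$. The same holds with $e$ in place of
$m$, so the image of $\cE(K(e))$ is $Y\otimes\frac1e\Z$, and the
quotient is $Y/nY$. All these isomorphisms are equivariant, because
$\sigma$ acts diagonally on $\cT(K(m))=Y\otimes K(m)^*$ and preserves
$v$.
\end{proof}

We come to the central step of the proof.

\begin{prop}\label{prop-key}
For every $d\in\N'$ we have
$$[\cA(d)_s]=\left(\frac{d}{\gcd(d,e)}\right)^{t_d}\LL^{g-\dim H_d}\,[H_d].$$
\end{prop}
\begin{proof}
Put $n=d/\gcd(d,e)$ and $m=ne=\mathrm{lcm}(d,e)$. The group
$\mu=G(K(m)/K(d))$ is generated by $\sigma^d$, and its order
$e/\gcd(d,e)$ is prime to $n$. Consider the exact sequences of
$\mu$-modules
$$0\to H(k)\to\cA(m)_s(k)\to Y/nY\to0,\qquad
0\to Y\xrightarrow{\ n\ }Y\to Y/nY\to0.$$
For each of them, the connecting map goes from $(Y/nY)^\mu$, which is
killed by $n$, to a group $H^1(\mu,\cdot)$, which is killed by the order
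of $\mu$. Both connecting maps are therefore zero, and
$$\cA(m)_s(k)^\mu/H(k)^\mu\cong(Y/nY)^\mu\cong Y^\mu/nY^\mu.$$
This group has $n^{t_d}$ elements. So $(\cA(m)_s)^\mu$ is the disjoint
union of $n^{t_d}$ translates of its open subgroup $H^\mu=H_d$. Now
apply Proposition \ref{prop-edix}.
\end{proof}

\section{The base change conductor and monodromy eigenvalues}\label{sec-mono}
This section is a condensed form of the argument in \cite[\S5]{HN}.

\begin{lemma}\label{lemma-charpol}
The characteristic polynomial $P(t)$ of $\sigma$ on $V_\ell G$ lies in
$\Z[t]$. Its image in $k[t]$ is divisible by the characteristic
polynomial of $\sigma$ on $\Lie(G)$.
\end{lemma}
\begin{proof}
Both polynomials are the products of the corresponding polynomials for
$G_{\mathrm{tor}}$ and $G_{\mathrm{ab}}$. For the torus, use
$V_\ell G_{\mathrm{tor}}\cong Y\otimes\Q_\ell$ and
$\Lie(G_{\mathrm{tor}})=Y\otimes k$. For $B=G_{\mathrm{ab}}$, use Theorem
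\ref{thm-charpol} if $p>1$. If $p=1$, the pair $(B,\sigma)$ is defined
over a finitely generated field, which we embed in $\C$. Over $\C$, we
have $V_\ell B=H_1(B(\C),\Z)\otimes\Q_\ell$, and $\Lie(B)$ is a quotient
of $H_1(B(\C),\Z)\otimes\C$.
\end{proof}

\begin{prop}\label{prop-mono}
The characteristic polynomial of $\sigma$ on
$H^g(A\times_K K^t,\Q_\ell)$ is divisible by $\Phi_{\tau(c(A))}(t)$.
\end{prop}
\begin{proof}
Let $Q(t)$ be the characteristic polynomial of $\sigma$ on
$\bigwedge^gV_\ell G$. Its roots are the products of $g$ roots of $P$,
taken with distinct indices. Its coefficients are universal integer
polynomials in those of $P$. Hence $Q\in\Z[t]$, and the same relation
holds between the roots of $Q$ and $P$ in $k$. By Lemma
\ref{lemma-charpol} and Corollary \ref{cor-ord}, $Q$ vanishes at
$$\det(\sigma\mid\Lie(G))=\zeta^{-e\,c(A)}\in k,$$
a root of unity of order $\tau(c(A))$. Since $\sigma^e$ acts trivially
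on $G$, the polynomial $Q$ is a product of polynomials $\Phi_n$ with
$n\mid e$. Such an $n$ is prime to $p$, so every root of $\Phi_n$ in $k$
has order exactly $n$. Thus $\Phi_{\tau(c(A))}$ divides $Q$.

Multiplication by $\ell$ on $\cA(e)^o$ is \'etale, so the $\ell$-power
torsion points of $G(k)$ lift uniquely to $\ell$-power torsion points of
$\cA(e)^o(R(e))$ \cite[7.3.3]{BLR}. This embeds $V_\ell G$ in $V_\ell A$
as a $G(K^s/K)$-module, and yields an equivariant surjection
$$H^g(A\times_K K^s,\Q_\ell)=\bigl(\textstyle\bigwedge^gV_\ell A\bigr)^\vee
\longrightarrow\bigl(\textstyle\bigwedge^gV_\ell G\bigr)^\vee.$$
The group $G(K^s/K^t)$ is pro-$p$ and acts trivially on the target.
Taking its invariants is exact, so the target is also a quotient of
$H^g(A\times_K K^t,\Q_\ell)$. The characteristic polynomial of $\sigma$
on this quotient is again $Q$, because the roots of a cyclotomic
polynomial are permuted by inversion.
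\end{proof}

\section{The motivic zeta function}\label{sec-zeta}
\subsection{A closed formula}
For $d\in\N'$ we put
$$z_d=[H_d]\,\LL^{\lceil dj_1\rceil+\cdots+\lceil dj_g\rceil}\quad\in\Mk.$$

\begin{theorem}\label{thm-formula}
In $\Mk[[T]]$ we have
$$Z_A(T)=\sum_{d\in\N'}\left(\frac{d}{\gcd(d,e)}\right)^{t_d}z_d\,T^d.$$
\end{theorem}
\begin{proof}
By Corollary \ref{cor-ord} and \eqref{eq-dim}, we have
$\ord_A(d)+g-\dim H_d=\sum_i\lceil dj_i\rceil$. Combine this with
Proposition \ref{prop-key}.
\end{proof}

To sum the series, we use an elementary identity.

\begin{lemma}\label{lemma-series}
For integers $a,b>0$ and $\nu\geq0$, we have
$$\sum_{q\geq0}(a+bq)^\nu y^q=\frac{f_\nu(y)}{(1-y)^{\nu+1}}$$
with $f_\nu\in\Z[y]$, $\deg f_\nu\leq\nu$ and $f_\nu(1)=\nu!\,b^\nu$. If
$a=b$ and $\nu>0$, then $\deg f_\nu<\nu$.
\end{lemma}
\begin{proof}
We have $f_0=1$. Applying the operator $a+by\frac{d}{dy}$ gives
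$$f_{\nu+1}=(1-y)(af_\nu+byf_\nu')+(\nu+1)by f_\nu.$$
By induction, $\deg f_\nu\leq\nu$, $f_\nu(1)=\nu!\,b^\nu$, and the
coefficient of $y^\nu$ in $f_\nu$ is $(b-a)^\nu$.
\end{proof}

\subsection{Proof of the monodromy conjecture}
\begin{theorem}[Halle--Nicaise {\cite[8.5]{HN}}]\label{thm-main}
The following hold for every tamely ramified abelian $K$-variety $A$ of
dimension $g$.
\begin{enumerate}
\item The series $Z_A(T)$ is rational, and lies in
$$\Mk\left[T,\frac{1}{1-\LL^aT^b}\right]_{(a,b)\in\Z_{\geq0}\times\Z_{>0},\ a/b=c(A)}.$$
The only pole of $Z_A(\LL^{-s})$ is $s=c(A)$, and it has order
$\tpot+1$. If $p=1$ and $A$ has potential good reduction, then $Z_A(T)$
has degree zero. Otherwise its degree is strictly negative.
\item The characteristic polynomial of $\sigma$ on
$H^g(A\times_K K^t,\Q_\ell)$ is divisible by $\Phi_{\tau(c(A))}(t)$. In
particular, $\exp(2\pi i c(A))$ is an eigenvalue of $\sigma$ on this
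space, for any embedding of $\Q_\ell$ in $\C$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (2) is Proposition \ref{prop-mono}. For (1), put
$$c=c(A),\qquad N=ep,\qquad y=\LL^{cN}T^N,\qquad I=\{r\in\N'\mid r\leq N\}.$$
Note that $cN$ is a non-negative integer and that $e\in I$.

\textit{Rationality.} The set $\N'$ is the disjoint union of the
progressions $\{r+qN\mid q\geq0\}$ with $r\in I$. For $d=r+qN$ we have
$\gcd(d,e)=\gcd(r,e)$ and $t_d=t_r$. We also have $z_dT^d=z_rT^ry^q$,
because the numbers $Nj_i$ are integers with sum $cN$. Apply Lemma
\ref{lemma-series} with $a=r/\gcd(r,e)$, $b=N/\gcd(r,e)$ and $\nu=t_r$,
and call the resulting numerator $P_r$. Theorem \ref{thm-formula}
becomes
\begin{equation}\label{eq-rational}
Z_A(T)=\sum_{r\in I}\frac{z_r\,T^r\,P_r(y)}{(1-y)^{t_r+1}}.
\end{equation}
So $Z_A(T)$ lies in the stated ring and has no pole other than $c$. The
order of the pole at $c$ is at most $\tpot+1$.

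\textit{The order of the pole.} Evaluating the Poincar\'e polynomial at
a sufficiently large real number, we obtain a ring morphism
$\rho:\Mk\to\R$ with $\rho(\LL)>1$ and $\rho(z_r)>0$ for all $r\in I$.
Put $T_0=\rho(\LL)^{-c}>0$. The polynomial $1-\rho(\LL)^aT^b$ has a
simple zero at $T_0$ if $a/b=c$, and does not vanish there otherwise.
It is therefore enough to show that the real rational function
$\rho(Z_A(T))$ has a pole of order $\tpot+1$ at $T_0$. By
\eqref{eq-rational}, the value of
$\rho\bigl((1-y)^{\tpot+1}Z_A(T)\bigr)$ at $T_0$ is
$$\sum_{r\in I,\ t_r=\tpot}\rho(z_r)\,T_0^r\,P_r(1).$$
Every term is positive, and the index $r=e$ occurs. So the sum is not
zero.

\textit{The degree.} The term of index $r$ in \eqref{eq-rational} has
degree at most $r+Nt_r-N(t_r+1)=r-N$. This is negative unless $r=N$,
and $N$ belongs to $I$ iff $p=1$. In that case the term of index $N$
has $a=b=1$ and $t_N=\tpot$. If $\tpot>0$, then $\deg P_N<t_N$, and this
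term has negative degree too. If $\tpot=0$, it equals $z_NT^N/(1-y)$.
This has degree zero because $\rho(z_N)\neq0$, and then so does
$Z_A(T)$.
\end{proof}

\begin{remark}
In \cite{HN}, poles are understood in the sense of Rodrigues and Veys
\cite[\S4]{RV}. With that definition too, the order is bounded above by
the exponent of $1-y$ in a denominator. It is bounded below by the
order at $T=\LL^{-c}$ of a specialization to a field in which $\LL$ has
the necessary roots and is not a root of unity. Formula
\eqref{eq-rational} and the morphism $\rho$ supply these two bounds, so
the proof covers both conventions.
\end{remark}

\subsection{An elliptic curve}
We illustrate Theorem \ref{thm-formula} in a case where additive and
multiplicative reduction alternate. Suppose that $p\neq2$, and let $A$
be the twist by $K(2)/K$ of a Tate curve of type $\mathrm{I}_n$, with
$n>0$. We take $e=2$. Then $H\cong\mathbb{G}_{m,k}\times\Z/2n\Z$ and
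$\sigma$ acts by inversion, so that $j_1=c(A)=1/2$. For odd $d$, the
group $H_d$ consists of four points and $t_d=0$. For even $d$, we have
$H_d=H$ and $t_d=1$. Hence
$$Z_A(T)=\sum_{d\in\N'\ \mathrm{odd}}4\,\LL^{(d+1)/2}\,T^d
+\sum_{d\in\N'\ \mathrm{even}}dn\,(\LL-1)\,\LL^{d/2}\,T^d.$$
This agrees with the reduction types $\mathrm{I}^*_{dn}$ and
$\mathrm{I}_{dn}$ of $A(d)$. There is a double pole at $s=1/2$, and $-1$
is an eigenvalue of $\sigma$ on $H^1(A\times_K K^t,\Q_\ell)$.

\begin{thebibliography}{99}

\bibitem{sga7}
{\em Groupes de monodromie en g\'eom\'etrie alg\'ebrique. I} (SGA 7 I).
\newblock Dirig\'e par A.~Grothendieck. Lecture Notes in Mathematics,
Vol. 288. Springer-Verlag, 1972.

\bibitem{BLiu}
S.~Bosch and Q.~Liu.
\newblock Rational points of the group of components of a N\'eron model.
\newblock {\em Manuscripta Math.}, 98:275--293, 1999.

\bibitem{BL}
S.~Bosch and W.~L\"utkebohmert.
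\newblock Degenerating abelian varieties.
\newblock {\em Topology}, 30(4):653--698, 1991.

\bibitem{BLR}
S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud.
\newblock {\em N\'eron models}.
\newblock Ergebnisse der Mathematik und ihrer Grenzgebiete, Vol. 21.
Springer-Verlag, 1990.

\bibitem{BX}
S.~Bosch and X.~Xarles.
\newblock Component groups of N\'eron models via rigid uniformization.
\newblock {\em Math. Ann.}, 306:459--486, 1996.

\bibitem{chai}
C.-L. Chai.
\newblock N\'eron models for semiabelian varieties: congruence and change
of base field.
\newblock {\em Asian J. Math.}, 4(4):715--736, 2000.

\bibitem{Dem}
M.~Demazure.
\newblock {\em Lectures on $p$-divisible groups}.
\newblock Lecture Notes in Mathematics, Vol. 302. Springer-Verlag, 1972.

\bibitem{edix}
B.~Edixhoven.
\newblock N\'eron models and tame ramification.
\newblock {\em Compos. Math.}, 81:291--306, 1992.

\bibitem{Fon}
J.-M. Fontaine.
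\newblock {\em Groupes $p$-divisibles sur les corps locaux}.
\newblock Ast\'erisque, 47--48, 1977.

\bibitem{HN-comp}
L.~H. Halle and J.~Nicaise.
\newblock The N\'eron component series of an abelian variety.
\newblock {\em Math. Ann.}, 348(3):749--778, 2010. arXiv:0910.1816.

\bibitem{HN}
L.~H. Halle and J.~Nicaise.
\newblock Motivic zeta functions of abelian varieties, and the monodromy
conjecture.
\newblock {\em Adv. Math.}, 227:610--653, 2011. Numbering as in
arXiv:0902.3755.

\bibitem{HN-jumps}
L.~H. Halle and J.~Nicaise.
\newblock Jumps and monodromy of abelian varieties.
\newblock {\em Doc. Math.}, 16:937--968, 2011. arXiv:1009.3777.

\bibitem{HN-book}
L.~H. Halle and J.~Nicaise.
\newblock {\em N\'eron models and base change}.
\newblock Lecture Notes in Mathematics, Vol. 2156. Springer, 2016.
arXiv:1209.5556.

\bibitem{HN-CY}
L.~H. Halle and J.~Nicaise.
\newblock Motivic zeta functions of degenerating Calabi-Yau varieties.
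\newblock {\em Math. Ann.}, 370:1277--1320, 2018. arXiv:1701.09155.

\bibitem{Mum}
D.~Mumford.
\newblock {\em Abelian varieties}.
\newblock Oxford University Press, 1970.

\bibitem{Ni}
J.~Nicaise.
\newblock A trace formula for varieties over a discretely valued field.
\newblock {\em J. Reine Angew. Math.}, 650:193--238, 2011.

\bibitem{OV}
O.~Overkamp and I.~Vanni.
\newblock Unirational algebraic groups and tame ramification.
\newblock {\em Preprint}, 2026, arXiv:2604.18436.

\bibitem{Ray}
M.~Raynaud.
\newblock Vari\'et\'es ab\'eliennes et g\'eom\'etrie rigide.
\newblock In {\em Actes du Congr\`es International des Math\'ematiciens
(Nice, 1970)}, Tome 1, pages 473--477. Gauthier-Villars, 1971.

\bibitem{RV}
B.~Rodrigues and W.~Veys.
\newblock Poles of zeta functions on normal surfaces.
\newblock {\em Proc. London Math. Soc. (3)}, 87:164--196, 2003.

\end{thebibliography}
\end{document}
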